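# Weak-coupling law for the maximum Lyapunov exponent in coupled-map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum Lyapunov exponent of a large, weakly coupled lattice exceeds its uncoupled value by $(C_d+o(1))\,\sigma^2/\ln(1/\varepsilon)$. Here $\varepsilon$ is the coupling strength, $\sigma^2$ is the variance of the logarithm of the modulus of the multipliers, and $C_d$ depends only on the dimension. The law holds for independent multipliers with arbitrary signs or phases. It also holds for deterministic lattices of full-branch piecewise linear maps, where no random-matrix approximation is made. For a chain we show that $1.092<C_1<1.47$. This excludes both mean-field predictions of Cecconi and Politi, namely $1$ for positive multipliers and $3/2$ for random signs. Their Bessel-function formula turns out to be a rigorous lower bound at every coupling.

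## I. Introduction

Coupled-map lattices (CML) are a convenient setting in which to ask how the chaos of an extended system is related to that of its units. The answer is singular even at weak coupling, since an arbitrarily small diffusion raises the maximum Lyapunov exponent (MLE) by much more than any power of its strength. We study this effect for the dynamics
$$x_i(t+1)=f(y_i(t)),\qquad y(t)=(1+\varepsilon\Delta)\,x(t),\tag{1}$$
where $\Delta$ is the lattice Laplacian. Perturbations evolve according to
$$u(t+1)=M(t)\,(1+\varepsilon\Delta)\,u(t),\tag{2}$$
where $M(t)$ is diagonal, with the multipliers $m_i(t)=f'(y_i(t))$ as entries.

Daido [1] discovered the $1/\ln(1/\varepsilon)$ increase in pairs of maps. Lattices were then studied through the analogy with directed polymers [2]. Cecconi and Politi [3] treated the multipliers as independent and closed a chain of Langevin equations by a mean-field approximation. For positive multipliers they obtained
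$$\delta\Lambda=2\gamma\,\frac{K_1(2g)}{K_0(2g)}\simeq\frac{\sigma^2}{\ln(1/g)},\qquad \gamma=\frac{\varepsilon}{1-2\varepsilon},\quad g=\frac{\gamma}{\sigma^2},\tag{3}$$
the last form holding for small $g$. For random signs they found a coefficient $3/2$ in place of $1$. They left the control of the approximation as an open problem.

Later work has dealt with simpler situations. A stochastic theory exists for two or three units [4], and sharp theorems are available for $2\times2$ matrices [5]. On the infinite lattice, the closest result concerns the parabolic Anderson model, which has continuous time and positive, white-noise Gaussian weights. Carmona, Koralov and Molchanov [6] and Cranston, Mountford and Shiga [7] proved that its exponent behaves as $\alpha^2/[4\ln(1/\varepsilon)]$. The constant $\alpha$ is defined by a last-passage problem and is not evaluated there. For one-way coupling the model is solvable and $\alpha=2$ [8], which agrees with (3).

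Here we establish the law for general multipliers, including those whose signs produce cancellations, and for a class of deterministic lattices. We also bound its coefficient, and find that the agreement with (3) does not survive two-way coupling. We know of no earlier proof of these statements.

Section II contains the definitions and the two theorems. Section III deals with everything that depends only on the moduli of the multipliers. Signs and deterministic lattices are treated in Sec. IV, and Sec. V lists open questions. Two technical estimates are proved in the appendices.

## II. Preliminary treatment

The lattice is the torus $(\mathbb Z/N\mathbb Z)^d$ with $N\ge3$, or $\mathbb Z^d$, which we denote by $N=\infty$. We write $|i-j|$ for the graph distance and $A$ for the adjacency matrix. Two settings are considered.

**(R)** The $m_i(t)$ are independent copies of a real or complex variable $m$ with $\mathbb E|m|^{\theta_0}+\mathbb E|m|^{-\theta_0}<\infty$ for some $\theta_0>0$. Atoms are allowed, and the sign may depend on the modulus.

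**(D)** The multipliers are generated by (1) on a finite torus, with $x(0)$ uniform in the unit cube. The map $f$ has finitely many affine branches, each sending an interval of length $\ell_a$ onto $[0,1]$. Skew tent maps are an example. In this case $m$ denotes $f'(y)$ with $y$ uniform in $[0,1]$.

In both settings we put $\Lambda_0=\mathbb E\ln|m|$ and $\sigma^2=\operatorname{Var}\ln|m|$, and assume $\sigma>0$. The perturbation starts as the unit vector at the origin. We denote by $\Lambda^+$ and $\Lambda^-$ the upper and lower limits of $t^{-1}\mathbb E\ln\|u(t)\|_\infty$.

To define the coefficient, attach independent standard Brownian motions $B_i$ to the sites of $\mathbb Z^d$. Consider nearest-neighbour paths $\pi$ that start at the origin, and let $n(\pi)$ be the number of jumps. Put
$$W_t=\sup_\pi\Big\{\int_0^t dB_{\pi(s)}(s)-n(\pi)\Big\},\qquad C_d=\lim_{t\to\infty}\frac{\mathbb EW_t}{t}=\sup_{t>0}\frac{\mathbb EW_t}{t}.\tag{4}$$
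The limit exists by superadditivity, and it is finite by Sec. III B. Optimizing over the jump rate identifies $C_d$ with the constant $\alpha^2/4$ of [6,7]; our proofs do not use this fact.

**Theorem 1.** *In either setting, for every $\delta>0$ there are $\varepsilon_0>0$ and $N_0$ such that, for all $0<\varepsilon<\varepsilon_0$ and $N\ge N_0$ (including $N=\infty$ in setting (R)),*
$$\big|(\Lambda^\pm-\Lambda_0)\ln(1/\varepsilon)-C_d\,\sigma^2\big|<\delta .$$
*On a torus the same holds for the growth rate of the norm of the full tangent matrix.*

**Theorem 2.** *For a chain,*
$$1.092<\tfrac5{12}+\tfrac53\ln\tfrac32\le C_1<1.47 .$$
*Moreover, $C_d\sim\frac12\ln d$ as $d\to\infty$.*

We now simplify (2). Let $\gamma=\varepsilon/(1-2d\varepsilon)$ and $L=\ln(1/\gamma)$, so that $1+\varepsilon\Delta=(1-2d\varepsilon)(1+\gamma A)$. The scalar factor shifts the MLE by $O(\varepsilon)$ and is dropped. Dividing the multipliers by $e^{\Lambda_0}$, we may assume that $\xi=\ln|m|$ has zero mean. We write $\xi_i(t)=\ln|m_i(t)|$, and $c$ denotes positive constants independent of $\varepsilon$ and $N$.

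Let $W'$ be the supremum in (4) when the Brownian motions have variance $\sigma^2$ per unit time and each jump costs $L'$. Then
$$\mathbb EW'\le \frac{C_d\sigma^2t}{L'},\qquad \mathbb Ee^{\theta(W'-\mathbb EW')}\le e^{\theta^2\sigma^2t/2}.\tag{5}$$
The first bound is Brownian scaling and the second is Gaussian concentration [9]. Both hold on a torus too. Indeed, projecting paths onto the torus can only reduce the variance of the difference of their weights, so the Sudakov–Fernique inequality [9] applies.

## III. Positive multipliers

### A. Upper bound on the exponent

Replacing $m_i$ by $|m_i|$ can only increase $|u_j(t)|$, so this subsection applies to all of setting (R). We combine fractional moments [10] with strong approximation, which was used for last-passage problems in [11].

Let $Z_\tau$ be the sum of $\gamma^{n(\pi)}\prod_t|m_{\pi(t)}(t)|$ over all $\tau$-step paths from a given site. For $s=L^{-1/2}$, subadditivity of $z\mapsto z^s$ gives
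$$\mathbb EZ_\tau^s\le[(1+2d\gamma^s)\,\mathbb Ee^{s\xi}]^\tau\le e^{c\tau/L}.$$
By Jensen's inequality,
$$\mathbb EZ_\tau^\theta\le\exp(c\,\theta\tau L^{-1/2})\qquad(0<\theta\le L^{-1/2}).\tag{6}$$

This crude bound can be sharpened. By the Komlós–Major–Tusnády theorem [12], the partial sums of $\xi_i$ can be coupled to $\sigma B_i$ so that their maximal distance up to time $\tau$ exceeds $c\ln\tau+x$ with probability at most $ce^{-x/c}$. Let $\tau\le L^3$. Outside an event of probability $e^{-cL^{3/4}}$, this distance is at most $L^{3/4}$ at all reachable sites.

The logarithmic weight of a path with $n$ jumps then changes by at most $2(n+1)L^{3/4}$, and there are at most $(2d\tau)^n$ such paths. Summing over $n$ gives, outside the same event,
$$\ln Z_\tau\le W'+3L^{3/4},\qquad L'=L-3L^{3/4}.\tag{7}$$

Now take $\tau=\lceil L^{9/4}\rceil$ and $\theta\le2L^{-9/8}$. By (6) and the Cauchy–Schwarz inequality, the exceptional event contributes at most $\exp(cL^{5/8}-c'L^{3/4})$ to $\mathbb EZ_\tau^\theta$. Together with (5), this yields
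$$\mathbb EZ_\tau^\theta\le c\,\exp(\theta\tau\,C_d\sigma^2/L).\tag{8}$$

Finally, cut time into blocks of length $\tau$, and let $Z^{(l)}(j)$ be the path sum in block $l$ started at $j$. Then
$$\|u(k\tau)\|_\infty^\theta\le\sum_{j_1,\dots,j_k}\ \prod_{l=1}^kZ^{(l)}(j_{l-1})^\theta,\tag{9}$$
where $j_0=0$ and $|j_l-j_{l-1}|\le\tau$. There are at most $(2\tau+1)^{dk}$ terms, each a product of independent factors. With $\theta=L^{-9/8}$, Jensen's inequality gives
$$\Lambda^+\le \frac{C_d\sigma^2}{L}+O\big(L^{-9/8}\ln L\big).\tag{10}$$
On a torus we may also sum (9) over $j_0$, so (10) holds for the norm of the tangent matrix.

### B. The coefficient

We now prove Theorem 2. On a finite interval or torus, let $h_i(t)$ be the supremum in (4) over paths ending at $i$, with $h_i(0)=-|i|$. Neighbouring heights differ by at most 1. Decomposing at the last jump gives
$$h_i(t)-B_i(t)=\max\Big\{h_i(0),\ \sup_{s\le t}\big[\max_{j\sim i}h_j(s)-1-B_i(s)\big]\Big\}.$$
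Thus $h_i$ is a Brownian motion plus a continuous nondecreasing push, which acts only when some neighbour has height $h_i+1$. We apply Itô's formula to suitable functions $\Phi(h)$.

**Upper bounds.** Suppose that, on all large tori, a function $\Phi$ has the following properties:

- it is comparable to $\sum_ie^{\theta h_i}$, uniformly in $N$;
- it satisfies $\frac12\nabla^2\Phi=\lambda\Phi$;
- $\partial_i\Phi\le0$ whenever site $i$ can be pushed.

Then $e^{-\lambda t}\Phi(h(t))$ is a supermartingale, so $\mathbb Ee^{\theta\max h(t)}\le ce^{\lambda t}$. Letting $N\to\infty$ and then $t\to\infty$ gives $C_d\le\lambda/\theta$.

In any dimension, take $\Phi=\sum e^{ah_i-h_j}$, summed over ordered pairs of neighbours. At a pushed site of height 0 we have $\partial_i\Phi\le2dea-e^a$. Choosing $a>1$ with $e^a=2dea$ gives
$$C_d\le\frac{a^2+1}{2(a-1)}\sim\tfrac12\ln d .$$
Conversely, consider the path that jumps, at each multiple of $T$, to the neighbour with the largest coming increment. It gains $\bar\mu\sqrt T-1$ per period, where $\bar\mu\sim\sqrt{2\ln d}$ is the mean maximum of $2d$ standard Gaussians. Optimizing $T$ gives $C_d\ge\bar\mu^2/4\sim\frac12\ln d$.

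For $d=1$ we use the three-site function
$$\Phi=\sum_i\sum_\pm e^{ah_i-bh_{i\pm1}}\,k(h_{i\pm2}-h_{i\pm1}),\qquad a=2.14,\quad b=0.6 .$$
Here $k''+bk'+\mu k=0$, with $\mu=0.208$, $k(-1)=1$ and $k'(-1)=0$. This damped oscillator has frequency below $0.35$, so $0<k\le1$ and $k'\le0$ on $[-1,1]$. Direct differentiation gives
$$\lambda=\tfrac12(a^2+b^2)-\mu=2.2618,\qquad\theta=a-b=1.54 .$$

It remains to check the pushes. By symmetry we may take $h_0=0$, $h_1=1$ and $h_{-1}=y\in[-1,1]$. The function $\tilde k=bk+k'$ has derivative $-\mu k$, so $\tilde k(y)\ge b-\mu(1+y)>0$. The terms $i=\pm2$ contribute nonpositive multiples of $|k'|$ to $\partial_0\Phi$. Hence
$$\begin{aligned}\partial_0\Phi&\le ae^{-by}+ae^{-b}-e^a\tilde k(y)-e^{ay}\tilde k(1)\\&\le ae^{-by}+ae^{-b}-e^a[b-\mu(1+y)]-(b-2\mu)\,ea\max(y,0),\end{aligned}$$
where we used $e^z\ge ez$. The last expression is convex on $[-1,0]$ and on $[0,1]$. At $y=-1,0,1$ it is smaller than $-0.02$, $-0.01$ and $-0.2$, respectively. Therefore $C_1\le2.2618/1.54<1.47$.

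**Lower bound.** We probe the heights with an independent random walk. In the one-way model a walk with exponential steps is stationary and gives the exact answer [8]. Here the walk is only a trial profile.

Put $q=\frac12+2\ln\frac32$ and $q_0=\frac23q$. Define a distribution function $F$ by
$$F'=\rho=\tfrac q2\max\{\tfrac23,\,F,\,1-F\},\qquad F(0)=\tfrac12 .$$
The value of $q$ is such that $F$ reaches 0 and 1 at $-1$ and $1$. Thus $\rho$ is an even density on $[-1,1]$. On this interval let
$$\psi=\max\{q_0F,\ qF-q_0(1-F)\},\qquad\chi=\psi-\rho .$$
One checks that $\psi(z)+\psi(-z)=2\rho(z)$, so $\chi$ is odd. We extend $\rho,\psi,\chi$ by zero and define
$$\Theta(u,v)=\int_0^\infty\big[\chi(u+s)\rho(v+s)+\rho(u+s)\chi(v+s)\big]\,ds .$$

The key inequality is that, for all $u,v<1$,
$$\psi(u)F(v)+F(u)\psi(v)+\Theta(u,v)\ \ge\ (q_0+q)\,F(u)F(v).\tag{11}$$
To prove it, assume $u\le v$. The integrand of $\Theta$ is odd under $s\to-u-v-s$, so its integral over the whole line vanishes. It follows that $\Theta(u,v)=\Theta(-v,-u)$. It also follows that $\Theta=0$ when $u<-1$, in which case (11) is trivial.

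Let $u\ge-1$ and $v\ge0$, and write $u'=u+s$, $v'=v+s$. For $v'\le1$ we have $\psi(-v')=q_0(1-F(v'))$, and the integrand equals
$$\psi(u')\rho(v')-\rho(u')\psi(-v')\ \ge\ -q_0\frac d{ds}\big[F(u')(1-F(v'))\big].$$
Hence $\Theta(u,v)\ge q_0F(u)(1-F(v))$. The symmetry of $\Theta$ extends this to $v<0$. Combining it with $\psi(u)\ge q_0F(u)$ and $\psi(v)\ge qF(v)-q_0(1-F(v))$ proves (11).

On the interval $\{-n,\dots,n\}$, let $r$ be a walk with $r_0=0$ and independent steps $z_i=r_{i+1}-r_i$ of density $\rho$. Set
$$\Phi(h)=\mathbb E_r\max_i(h_i+r_i).$$
This function is nondecreasing in each height. In the region $|h_{i+1}-h_i|<1$ it is $C^2$, with bounded derivatives. In that region define
$$U_i=h_i-\max_{j<i}(h_j+r_j-r_{i-1}),\qquad V_i=h_i-\max_{j>i}(h_j+r_j-r_{i+1}).$$
Both are smaller than 1 and independent of $z_{i-1}$ and $z_i$. The maximizer is $i$ exactly when $-z_{i-1}<U_i$ and $z_i<V_i$. Its distribution $P_i=\partial_i\Phi$ therefore satisfies
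$$P_i=\mathbb E_r F(U_i)F(V_i),\qquad\partial_i^2\Phi=\mathbb E_r[\rho(U_i)F(V_i)+F(U_i)\rho(V_i)],$$
with the convention $U_{-n}=V_n=+\infty$.

Let $T_i$ be the value of $z_i$ at which the maximizer crosses the bond $(i,i+1)$, the other steps being fixed. For interior $i$,
$$T_i=V_i+(-z_{i-1}-U_i)_+,\qquad -T_{i-1}=U_i+(z_i-V_i)_+ .$$
Integrating over $z_{i-1}$ and $z_i$ gives
$$\mathbb E_r\chi(T_i)-\mathbb E_r\chi(T_{i-1})=\mathbb E_r\big[F(U_i)\chi(V_i)+\chi(U_i)F(V_i)+\Theta(U_i,V_i)\big].$$
The left side telescopes, with $T_{-n}=V_{-n}$ and $T_{n-1}=-U_n$. Adding the resulting identity to the Laplacian, we get
$$\nabla^2\Phi=\sum_{|i|<n}\mathbb E_r\big[\psi(U_i)F(V_i)+F(U_i)\psi(V_i)+\Theta(U_i,V_i)\big]+\mathbb E_r\big[\psi(U_n)+\psi(V_{-n})\big].$$
By (11),
$$\tfrac12\nabla^2\Phi\ge\tfrac56\,q\,(1-P_n-P_{-n}).$$

Apply Itô's formula to $\Phi(sh(t))$ with $0<s<1$. The pushes contribute nonnegative terms, and $\Phi(sh(0))\ge0$. For $0<\delta<1$ we have $h_i(t)\le W'-\delta|i|$, where $W'$ has unit variance and jump cost $1-\delta$. Since $h_0\ge B_0$ and $r_i=o(|i|)$, the probabilities $P_{\pm n}$ vanish as $n\to\infty$. The same bound and (5) give
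$$\tfrac56\,q\,s^2t\ \le\ \frac{s\,C_1t}{1-\delta}+\mathbb E\max_{i\in\mathbb Z}\,(r_i-s\delta|i|).$$
The last term is finite. Letting $t\to\infty$, then $s\to1$ and $\delta\to0$, we obtain $C_1\ge\frac56q$. This completes the proof of Theorem 2.

### C. The mean-field formula

The Langevin chain of [3] is the equation for $\ln(u_i/u_{i-1})$ in the model
$$du_i=\gamma(u_{i+1}+u_{i-1})\,dt+\sigma u_i\circ dB_i .$$
Start from $u_i(0)=\delta_{i0}$ and let $\delta\Lambda(\gamma)=\lim t^{-1}\mathbb E\ln\sum_iu_i(t)$. The trial-walk method shows that, for every $g>0$,
$$\delta\Lambda(\gamma)\ \ge\ 2\gamma\,K_1(2g)/K_0(2g).\tag{12}$$

Take steps with density $\rho\propto e^{-2g\cosh z}$, and put $\bar c=\mathbb E\cosh z=K_1(2g)/K_0(2g)$. Restrict the model to $\{-n,\dots,n\}$, and let
$$\Phi=\mathbb E_r\ln\sum_i u_ie^{r_i},\qquad p_i=\frac{u_ie^{r_i}}{\sum_j u_je^{r_j}} .$$
The Itô drift of $\Phi$ is
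$$\mathbb E_r\Big[\gamma\sum_{i<n}(p_ie^{z_i}+p_{i+1}e^{-z_i})+\sigma^2\sum_{i<j}p_ip_j\Big]=\gamma\,\mathbb E_r\sum_{i<n}(p_i+p_{i+1})\cosh z_i .$$
The equality follows by integration by parts, using
$$\partial_{z_i}p_i=-p_i\sum_{j>i}p_j,\qquad \partial_{z_i}p_{i+1}=p_{i+1}\sum_{j\le i}p_j .$$
Let $\varphi$ be the odd solution of $(\varphi\rho)'=(\cosh z-\bar c)\rho$. A second integration by parts turns the drift into
$$\gamma\bar c\,\mathbb E_r(2-p_n-p_{-n})+\gamma\sum_{i<j}\mathbb E_r\,p_ip_j\,[\varphi(z_i)-\varphi(z_{j-1})].\tag{13}$$

The function $\varphi$ is decreasing. Indeed, for $z\ge0$,
$$\varphi(z)+\frac1{2g}=\frac1{\rho(z)}\int_z^\infty(\bar c-e^{-s})\rho(s)\,ds ,$$
which is positive and tends to zero. Moreover $\varphi'(0)=1-\bar c<0$, and at a positive zero of $\varphi'$ one finds $\varphi''=(\bar c\cosh z-1)/\sinh z>0$. After such a zero $\varphi$ would increase forever, which is impossible.

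Exchanging $z_i$ and $z_{j-1}$ moves only the sites between $i$ and $j$ relative to the rest. These sites are lower, and so $p_ip_j$ is larger, when $z_i<z_{j-1}$. Every term of the last sum in (13) is therefore nonnegative.

Finally, $\sum_i u_ie^{\delta|i|}$ is at most the total mass of the model with coupling $\gamma e^\delta$. As in Sec. III B, the end terms vanish when $n\to\infty$, and we obtain $\delta\Lambda(\gamma e^\delta)\ge2\gamma\bar c$. Replacing $\gamma$ by $\gamma e^{-\delta}$ and letting $\delta\to0$ proves (12).

## IV. The general case

### A. Lower bound on the exponent

With signs, a favourable path may be cancelled by others. We first show that this does not happen on the time scale $L^2$ in a finite box.

Fix a cube $Q=[-R,R]^d$, and let $\hat u$ evolve by (2) with all components outside $Q$ set to zero. For $x\in Q$ define
$$H_x(t)=\ln\max_{j\in Q}\gamma^{|j-x|}|\hat u_j(t)| .$$
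For neighbours $x,x'$ we have $H_{x'}\ge H_x-L$. Appendix A proves that, for fixed $K$ and $R$,
$$\mathbb E\Big[H_x(n)-H_x(0)-\sum_{t<n}\xi_x(t)\Big]_-=o(L),\tag{14}$$
uniformly in $n\le KL^2$ and in the nonzero initial vector. Here $[\,\cdot\,]_-$ is the negative part.

Introduce the norms $\|u\|_{x,\lambda}=\max_j|u_j|e^{-\lambda|j-x|}$. We claim that for every $\delta>0$ there are $K$ and $N_0$ with the following property. Let $\gamma$ be small, $N\ge N_0$ and $\tau=\lfloor KL^2\rfloor$. Then every finitely supported initial vector with $|u_0(0)|=\|u(0)\|_{0,\sqrt L}=1$ satisfies
$$\mathbb E\ln\|u(\tau)\|_{0,2\sqrt L}\ \ge\ (C_d\sigma^2-\delta)\,\tau/L .\tag{15}$$

*Choice of paths.* By (4) and monotone convergence, we can choose $K$ and a finite family of paths on $[0,K]$ such that
$$\mathbb E\max_\pi\Big[\sigma\!\int dB_\pi-n(\pi)\Big]\ge(C_d\sigma^2-\delta/2)K .$$
Let $r$ be their maximal number of jumps. Stretch the paths by $L^2$ in time, round the jump times, and put
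$$\Xi=\max_\pi\Big[\sum_t\xi_{\pi(t)}(t)-n(\pi)L\Big].$$
The variable $\Xi/L$ is bounded in mean square. By the central limit theorem, its mean converges to the expectation above.

Take $R\ge5r$ and $N\ge4R+3$. Applying (14) to each sojourn of each path, and using $H_0(0)\ge0$, we find
$$\max_{|y|\le r}H_y(\tau)\ge\Xi-o(L)\quad\text{in probability}.\tag{16}$$

*Removal of the box.* For $j\in Q$, the difference $u_j(\tau)-\hat u_j(\tau)$ is a sum over paths that visit the outside of $Q$. Let such a path start at $i$ and have $n$ jumps, and let $|y|\le r$. Then $n'=n+|j-y|$ satisfies $n'\ge R-r$ and $|i|\le n'+r$. Since $|u_i(0)|\le e^{\sqrt L|i|}$,
$$\gamma^{|j-y|}\,|u_j(\tau)-\hat u_j(\tau)|\le\gamma^{(R-r)/4}e^{r\sqrt L}\,Z'_j ,$$
where $Z_j'$ is the positive path sum ending at $j$, with coupling $\sqrt\gamma$.

The argument for (7) applies to $Z'_j$. Together with (5), it gives $\mathbb P(\ln Z'_j>RL/8)\le e^{-cR^2}+o(1)$ for large $R$. Hence, outside an event whose probability is small when $R$ is large, all these errors are below $e^{-RL/16}$ and the left side of (16) exceeds $-RL/32$. Outside that event,
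$$\ln\|u(\tau)\|_{0,2\sqrt L}\ge\Xi-o(L).$$

*The exceptional event.* Applying $1+\gamma A$ changes $\ln\|u\|_{0,2\sqrt L}$ by $O(\sqrt\gamma)$. Applying $M(t)$ then adds at least $\xi_j(t)$, where $j$ is a site attaining the norm. This site is determined by the past. Thus $\ln\|u(\tau)\|_{0,2\sqrt L}+1$ dominates a centred martingale of variance $\sigma^2\tau$.

By the Cauchy–Schwarz inequality, an event of probability $p$ therefore costs at most $c\sqrt p\,L$ in the comparison with $\Xi$, with $c$ independent of $R$. Choosing first $R$ large and then $\gamma$ small proves (15).

In setting (R), apply (15) at each time $k\tau$, with the origin moved to a site where $|u_j|$ is largest. The martingale bound covers the intermediate times. We get $\Lambda^-\ge(C_d\sigma^2-\delta)/L$, which together with (10) proves Theorem 1 in this setting.

### B. Deterministic lattices

In setting (D), let $\mathcal F_t$ record the branches visited at all sites before time $t$. It determines $u(t)$. Appendix B constructs $\mathcal F_t$-measurable variables $Y_i(t)\ge0$ and constants $\beta<1$, $\kappa>0$, independent of $N$ and $\varepsilon$, with two properties for small $\varepsilon$.

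(i) Given $\mathcal F_t$, the law of $(m_i(t))_{i\in S}$ is within total variation distance $\sum_{i\in S}Y_i(t)$ of that of independent copies of $m$, for every set $S$.

(ii) $Y_i(0)\le\varepsilon^\kappa$, and $\mathbb E[Y_j(t+1)\,|\,\mathcal F_t]\le\beta Y_i(t)+\varepsilon^\kappa$ whenever $|i-j|\le1$.

Let $X(t)$ be a site that moves by at most one unit per step, with $X(t+1)$ determined by $\mathcal F_t$. Put
$$\mathcal Y(t)=\sum_{|j|\le2\tau}Y_{X(t)+j}(t),\qquad\varepsilon'=(4\tau+1)^d\varepsilon^\kappa .$$
By (i), we can couple the multipliers within distance $2\tau$ of $X(t)$, step by step, to independent copies of $m$. Let $I_t$ indicate a disagreement at time $t$. Its conditional probability is at most $\mathcal Y(t)$, so (ii) gives $\mathbb EI_t\le\varepsilon'/(1-\beta)$.

Fix $\lambda>0$ with $e^\lambda(1+\beta)\le2$. The conditional mean of $e^{\lambda I_t}(1+\mathcal Y(t+1))$ is at most
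$$1+(e^\lambda-1)\mathcal Y(t)+e^\lambda(\beta\mathcal Y(t)+\varepsilon')\le(1+\mathcal Y(t))(1+2\varepsilon').$$
Consequently,
$$\mathbb E\exp\Big(\lambda\sum_{s<t}I_s\Big)\le(1+2\varepsilon')^{t+1}.\tag{17}$$
Below, $\tau$ is a power of $L$ up to a constant, so $\varepsilon'$ is smaller than every power of $1/L$. We write $\bar\xi=\max|\xi|$.

*Upper bound.* For each term of (9), let $X$ travel from $j_{l-1}$ to $j_l$ during block $l$. The product of path sums is at most $\exp(2\bar\xi\sum I_s)$ times the same product for the independent copies. The Cauchy–Schwarz inequality, (17), and (8) at exponent $2\theta$ give (10) again.

*Lower bound.* Start from $X(0)=0$ and follow $\Psi(t)=\ln\|u(t)\|_{X(t),\sqrt L}$, using two kinds of moves.

If the norm is not attained at $X(t)$, move $X$ one unit towards a maximizer during the next step. Then $\Psi$ increases by at least $\sqrt L-\bar\xi-1\ge1$.

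Otherwise, keep $X$ fixed for $\tau=\lfloor KL^2\rfloor$ steps. The increase of $\Psi$ is then at least
$$\ln\|u(t+\tau)\|_{X,2\sqrt L}-\ln|u_X(t)| .$$
This quantity has modulus at most $(\bar\xi+1)\tau$. A site $j$ contributes at most $(\bar\xi+1)\tau-\sqrt L|j-X|$ to it, so the maximum is attained within distance $\tau$ of $X$. It therefore depends only on multipliers within distance $2\tau$. Hence (15) applies, with an error of at most $2(\bar\xi+1)\tau$ times the conditional probability of a disagreement in the block.

Summing over all moves,
$$\mathbb E\Psi(t)\ge(C_d\sigma^2-\delta)\,t/L-c\,\tau\varepsilon' t-c\,\tau .$$
Since $\ln\|u(t)\|_\infty\ge\Psi(t)$, the proof of Theorem 1 is complete.

## V. Conclusions and perspectives

At leading order, the weak-coupling increase of the MLE depends on the local dynamics only through $\sigma^2$. Signs and phases do not affect it. For full-branch piecewise linear maps, neither do the deformation of the invariant measure and the correlations created by the coupling.

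In one dimension the coefficient lies strictly between the two mean-field values of [3]. The values $1.1$–$1.2$ measured there for random signs, at finite coupling, are consistent with Theorem 2. For the parabolic Anderson chain, the theorem gives $2.09<\alpha<2.43$. The bound (12) is therefore strict at small $g$.

We have not determined $C_1$ exactly. Theorem 1 keeps the law of $m$ fixed, so it does not test the different crossover variables proposed in [3] for positive and signed multipliers. Maps with nonlinear branches also remain open, because their multipliers are not determined by the current symbol.

## Appendix A: Absence of cancellations

We prove (14). The variables $v_j=\gamma^{|j-x|}\hat u_j$ obey
$$v(t+1)=M(t)\,(1+E+\gamma^2E^{\mathsf T})\,v(t),$$
where $(Ev)_j$ is the sum of $v_k$ over the neighbours of $j$ in $Q$ that are farther from $x$. Number the sites $1,\dots,J$ by increasing distance from $x$. Then $x$ is site 1 and $E$ is strictly upper triangular. We first study $T=M(1+E)$.

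**A norm that grows on average.** There is $c_0>0$ such that
$$\mathbb E\ln(e^\xi+s)\ge\ln(1+s)+c_0s\qquad(0\le s\le2).\tag{A1}$$
Indeed, by Jensen's inequality we may replace $\xi$ by its conditional mean given its sign, which is bounded and nondegenerate. On a bounded interval, the second derivative of $y\mapsto\ln(e^y+s)$ is at least $cs$.

Fix $0<\eta<\min(c_0,\frac12)$. Define recursively
$$\nu_J(v)=|v_J|,\qquad\nu_j(v)=\max\big\{\nu_{j+1}(v),\ \tfrac12\nu_{j+1}(v)+\tfrac12\omega_j|v_j|\big\}.$$
Each $\nu_j$ is a norm in the variables $v_j,\dots,v_J$. We choose $\omega_j>0$ so small that $\omega_j|(Ev)_j|\le\eta\,\nu_{j+1}(v)$ for all $v$. We claim that
$$\mathbb E\ln\nu_j(Tv)\ge\ln\nu_j(v).\tag{A2}$$

For $j=J$ there is equality. For the induction step put $a=\omega_j|v_j|$ and $b=\nu_{j+1}(v)$. If $a\le b$, use $\nu_j(Tv)\ge\nu_{j+1}(Tv)$. If $b=0$, there is equality. If $a>b>0$, put $a'=a-\eta b$, so that
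$$2\nu_j(Tv)\ge a'e^{\xi_j}+\nu_{j+1}(Tv).$$
The two terms on the right are independent. Jensen's inequality in the variable $\ln\nu_{j+1}(Tv)$, the induction hypothesis and (A1) give
$$\mathbb E\ln2\nu_j(Tv)\ge\ln(a'+b)+c_0\frac b{a'}\ge\ln(a+b)+(c_0-\eta)\frac b{a'} .$$
This proves (A2). For $\nu=\nu_1$, the inequality is strict on the open set
$$O=\{v:\ 0<\nu_2(v)<\omega_1|v_1|\}.$$

**Reaching $O$.** We use an invariant-subspace argument in the manner of Furstenberg [13]. Choose nonzero points $m',m''$ in the support of $m$ with $|m'|>|m''|$, and let $v$ be any vector that is not a multiple of $e_1$.

Consider the span of all images of $v$ under products of matrices $T$ with multipliers in $\{m',m''\}$. It is invariant under these matrices and their inverses. Taking ratios shows that it is invariant under each coordinate projection, and taking all multipliers equal shows that it is invariant under $E$. Every site other than $x$ has a neighbour closer to $x$, so the span contains $e_1$.

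The matrix $T_*=\operatorname{diag}(m',m'',\dots,m'')(1+E)$ has a simple dominant eigenvalue, with eigenvector $e_1$. By the previous paragraph, some image of $v$ has a nonzero spectral projection on $e_1$. Further iterations of $T_*$ make its direction converge to $e_1$. Meanwhile $\nu_2$ stays positive, because the lower diagonal block is invertible. The orbit thus enters $O$, and by continuity the random orbit does so with positive probability.

**Time spent away from $e_1$.** Let $G_k^\gamma(v)$ be the mean increase of $\ln\nu$ in $k$ steps. Each one-step change is bounded by $c+\max_j|\xi_j|$. Hence $G^\gamma_k$ is jointly continuous in $\gamma$ and in the direction of $v$. Since a step equals $T(1+O(\gamma^2))$ with a deterministic second factor, (A2) gives $G_k^\gamma\ge-ck\gamma^2$.

The functions $G_k^0$ are nondecreasing in $k$, and eventually positive at every direction other than $e_1$. Let $\mathcal U$ be an open neighbourhood of that direction. By compactness, there are $k$ and $c_{\mathcal U}>0$ such that $G_k^\gamma\ge c_{\mathcal U}$ outside $\mathcal U$ for small $\gamma$.

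The sum $\sum_{t<n}\mathbb EG_k^\gamma(v(t))$ telescopes into $k$ increments of $\mathbb E\ln\nu$, each over $n\le KL^2$ steps. Since $\ln\nu(v)=\ln\|\hat u\|_\infty+O(L)$, the bound (6) shows that each increment is at most $O(L^{3/2})$. The expected time spent outside $\mathcal U$ is therefore $O(L^{3/2})$.

**Conclusion.** Put
$$\zeta_t=\ln\nu(v(t+1))-\ln\nu(v(t))-\xi_x(t).$$
Its conditional mean is at least $-c\gamma^2$. Its conditional second moment is a bounded continuous function of $\gamma$ and of the direction of $v(t)$, and it vanishes at $(0,e_1)$. Since $\mathcal U$ is arbitrary, $\sum_{t<n}\mathbb E\zeta_t^2=o(L^2)$.

Thus $\sum_{t<n}\zeta_t$ dominates a centred martingale of variance $o(L^2)$, up to a term $cn\gamma^2$. As $\ln\nu(v)=H_x+O(1)$, this proves (14).

## Appendix B: Decoupling of the symbolic dynamics

We construct the variables $Y_i$. The use of bounded variation and the decoupling of one site follow Keller and Liverani [14]. Here the estimates are summed branch by branch, so that they hold conditionally on the past.

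Let $\phi_t$ be the density of $x(t)$ given $\mathcal F_t$, extended by zero outside the cube. Let $\mathcal Q$ be the push-forward by $1+\varepsilon\Delta$. Let $\mathcal P_{\mathbf a}$ restrict a density to the array of branches $\mathbf a$ and push it forward by $f$. For any seminorm $\mathcal N$,
$$\mathbb E[\mathcal N(\phi_{t+1})\,|\,\mathcal F_t]=\sum_{\mathbf a}\mathcal N(\mathcal P_{\mathbf a}\mathcal Q\phi_t).$$

**Variation.** Put $\bar\ell=\max\ell_a<1$ and
$$w(y)=\big(\min(y,1-y)+\eta\big)^{1/2},\qquad\mathcal V_i(\phi)=\int w(x_i)\,|\partial_i\phi| ,$$
including the jumps at the faces of the cube. Note that $\|\phi\|_1\le c\,\mathcal V_i(\phi)$.

On branch $a$ we have $\ell_aw(f(y))\le\bar\ell^{1/2}w(y)$. The variation inside the branches, and the jumps at 0 and 1, are therefore contracted by $\bar\ell^{1/2}$. Cutting at the interior break points creates new jumps, which land on the faces with weight $\sqrt\eta$. Their total size is at most $c(\mathcal V_i+\|\phi\|_1)$, with $c$ independent of $\eta$, because $w$ is bounded below near the break points. Fixing $\eta$ small, we obtain
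$$\sum_{\mathbf a}\mathcal V_i(\mathcal P_{\mathbf a}\phi)\le\beta_0\mathcal V_i(\phi)+c\|\phi\|_1,\qquad\bar\ell<\beta_0<1 .$$

Choose $\beta_0<\beta_1<\beta_2<1$ and $0<\mu<1$ with $\beta=e^\mu\beta_2<1$. Define
$$\mathcal W_i=\sum_je^{-\mu|i-j|}\,\mathcal V_j .$$
The entries of $(1+\varepsilon\Delta)^{-1}-1$ are bounded by $(c\varepsilon)^{\max(1,|i-j|)}$, and $w$ is Lipschitz and bounded below. The chain rule therefore gives $\mathcal W_i(\mathcal Q\phi)\le(1+c\varepsilon)\mathcal W_i(\phi)$. For small $\varepsilon$,
$$\mathbb E[\mathcal W_i(t+1)\,|\,\mathcal F_t]\le\beta_1\mathcal W_i(t)+c .\tag{B1}$$

**Flatness.** Let $\Pi_j^k$ average the coordinate $x_j$ over the branch intervals of $f^k$, with $\Pi^0_j$ the average over $[0,1]$. Then
$$\|\phi-\Pi_j^k\phi\|_1\le c\,\bar\ell^k\mathcal V_j(\phi),\qquad\sum_{\mathbf a}\|(1-\Pi_j^k)\mathcal P_{\mathbf a}\phi\|_1=\|(1-\Pi_j^{k+1})\phi\|_1 .$$

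Let $\mathcal Q_j$ be the analogue of $\mathcal Q$ with the bonds at $j$ removed. It is an $L^1$ isometry that commutes with $\Pi_j^k$. Interpolate linearly between the two coupling matrices. The derivative of the push-forward along this interpolation has $L^1$ norm $\|\operatorname{div}(\phi\,\mathbf b)\|_1$, where the linear vector field $\mathbf b$ satisfies $|\mathbf b_l|\le c\varepsilon e^{-|j-l|}$ on the cube and $|\operatorname{div}\mathbf b|\le c\varepsilon$. Hence
$$\|\mathcal Q\phi-\mathcal Q_j\phi\|_1\le c\varepsilon\sum_le^{-|j-l|}\mathcal V_l(\phi).\tag{B2}$$
The quantities $D_i^k(t)=\sum_je^{-\mu|i-j|}\|\phi_t-\Pi_j^k\phi_t\|_1$ therefore obey
$$D_i^k\le c\,\bar\ell^k\mathcal W_i,\qquad\mathbb E[D_i^k(t+1)\,|\,\mathcal F_t]\le D_i^{k+1}(t)+c\varepsilon\mathcal W_i(t).\tag{B3}$$

**Construction.** Let $n=\lceil\ln\varepsilon/\ln\bar\ell\,\rceil$ and $\varepsilon_1=\varepsilon\beta_2^{-n}$. Since $\beta_2>\bar\ell$, the number $\varepsilon_1$ is comparable to a positive power of $\varepsilon$. With a large constant $c_1$, put
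$$Y_i=\sum_{k<n}\beta_2^{-k}D_i^k+c_1\varepsilon_1\mathcal W_i .$$
By (B1) and (B3),
$$\mathbb E[Y_i(t+1)\,|\,\mathcal F_t]\le\beta_2Y_i(t)+c\,\varepsilon_1 .$$
Moreover $Y_j\le e^\mu Y_i$ for neighbours, and $Y_i(0)\le c\,\varepsilon_1$ because $\phi_0=1$ on the cube. This gives (ii).

Finally, the branches at time $t$ are those of a point with density $\mathcal Q\phi_t$. The marginal of this density on $S$ differs from the uniform one, in $L^1$, by at most $\sum_{i\in S}\|(1-\Pi_i^0)\mathcal Q\phi_t\|_1$. By (B2) each term is at most $D_i^0+c\varepsilon\mathcal W_i\le Y_i$, which gives (i).

## References

[1] H. Daido, Prog. Theor. Phys. **72**, 853 (1984).

[2] R. Livi, A. Politi and S. Ruffo, J. Phys. A **25**, 4813 (1992); F. Cecconi and A. Politi, arXiv:cond-mat/9809177.

[3] F. Cecconi and A. Politi, *Analytic estimate of the maximum Lyapunov exponent in coupled-map lattices*, arXiv:chao-dyn/9901014.

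[4] R. Zillmer, V. Ahlers and A. Pikovsky, Phys. Rev. E **61**, 332 (2000).

[5] G. Giacomin and R. L. Greenblatt, arXiv:2105.00018; J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2411.11063; O. Collin, G. Giacomin, R. L. Greenblatt and Y. Hu, arXiv:2501.08797.

[6] R. Carmona, L. Koralov and S. Molchanov, arXiv:math/0206134.

[7] M. Cranston, T. Mountford and T. Shiga, Acta Math. Univ. Comenianae **71**, 163 (2002); see also F. Comets and M. Cranston, arXiv:1107.2011, Sec. 2.4.

[8] N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001); J. Moriarty and N. O'Connell, Markov Process. Related Fields **13**, 251 (2007).

[9] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Ch. 2.

[10] F. Comets and V. Vargas, ALEA **2**, 267 (2006).

[11] T. Bodineau and J. Martin, Electron. Commun. Probab. **10**, 105 (2005).

[12] J. Komlós, P. Major and G. Tusnády, Z. Wahrsch. Verw. Gebiete **34**, 33 (1976).

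[13] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[14] G. Keller and C. Liverani, Commun. Math. Phys. **262**, 33 (2006).
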